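\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hg}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\kn}[1]{|\!|\!|#1|\!|\!|}

\title{The optimal rate of invisibility for sound-soft obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well a sound-soft obstacle $O\subset\R^n$, $n\ge3$, can be hidden at a wave number $k$ when one may only add more sound-soft material to it, inside a given neighbourhood $U$. The visibility of the resulting obstacle is the maximum of its far-field pattern over all directions of incidence and observation.

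We prove that, for large $k$, the least visibility lies between $e^{-C_n\E(k)}$ and $e^{-c_n\E(k)}$, where
$$\E(k)=\big(k^n\,|U\setminus O|\big)^{\frac1{n-1}}\log k$$
and the positive constants $c_n$, $C_n$ depend only on the dimension. In $\R^3$ the exponent is of order $k^{3/2}\log k$. The lower bound holds for every shape. The upper bound is reached by smooth obstacles diffeomorphic to $O$ and of almost the same volume. As a consequence, at a fixed frequency, the smallest sound-soft cloak of accuracy $\varepsilon$ has a radius of order $\big(\log\frac1\varepsilon/\log\log\frac1\varepsilon\big)^{(n-1)/n}$ wavelengths.
\end{abstract}

\section{Introduction and statement of the results}

Let $n\ge3$ and $k>0$, and let $\Sp$ be the unit sphere of $\R^n$. By an \emph{obstacle} we mean the closure $D$ of a nonempty bounded open set with $C^\infty$ boundary such that $\R^n\setminus D$ is connected. If $D$ is sound-soft, the plane wave of direction $\theta\in\Sp$ generates the total field $u=e^{ik\theta\cdot x}+w$ determined by
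\begin{equation}\label{problem}
(\Delta+k^2)u=0\ \text{ in }\R^n\setminus D,\qquad u=0\ \text{ on }\partial D,\qquad \partial_rw-ikw=o\big(r^{\frac{1-n}2}\big),\quad r=|x|\to\infty .
\end{equation}
This problem is well posed, see \cite{CK}. A solution satisfying the last condition is called outgoing. Its far-field pattern is
\begin{equation}\label{farfield}
w^\infty(\hat x)=\int_{\partial B}\big(w\,\partial_re^{-ik\hat x\cdot y}-e^{-ik\hat x\cdot y}\,\partial_rw\big)\,dS(y),\qquad \hat x\in\Sp,
\end{equation}
where $B$ is a large ball centred at the origin. Thus $w(x)=\Phi(x)\big(w^\infty(x/|x|)+O(1/|x|)\big)$, with $\Phi$ the outgoing fundamental solution of $-\Delta-k^2$. We write $u_D^\infty(\hat x,\theta)$ for the pattern in \eqref{problem}, and $F_D$ for the operator on $L^2(\Sp)$ with this kernel.

\begin{definition}
Let $O$ be an obstacle with the origin in its interior. Let $U\supset O$ be a connected open set which is the interior of an obstacle $\overline U$. We define
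\begin{enumerate}
\item the admissible class $\mathcal A(O,U)$ of all obstacles $D$ with $O\subset D\subset U$;
\item the visibility $\operatorname{vis}(D,k):=\max_{\hat x,\theta\in\Sp}|u_D^\infty(\hat x,\theta)|$;
\item the rate $\E(k):=\big(k^n|U\setminus O|\big)^{1/(n-1)}\log k$, where $|\cdot|$ is the volume.
\end{enumerate}
\end{definition}

No obstacle has zero visibility. The question is how small the visibility can be made within $\mathcal A(O,U)$, when no restriction is put on the shape of the added material. Our main result gives the order of its logarithm.

\begin{theorem}\label{main}
There are positive constants $c_n$ and $C_n$, depending only on $n$, with the following property. For every pair $O,U$ there is $k_0$ such that, for all $k\ge k_0$,
\begin{equation}\label{mainest}
e^{-C_n\E(k)}\ \le\ \inf_{D\in\mathcal A(O,U)}\operatorname{vis}(D,k)\ \le\ e^{-c_n\E(k)} .
\end{equation}
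More precisely:
\begin{enumerate}
\item[(i)] there are $D\in\mathcal A(O,U)$, diffeomorphic to $O$ and with $|D\setminus O|$ as small as we wish, such that $\operatorname{vis}(D,k)\le e^{-c_n\E(k)}$;
\item[(ii)] every $D\in\mathcal A(O,U)$ satisfies $\|F_D\|_{L^2(\Sp)\to L^2(\Sp)}\ge e^{-C_n\E(k)}$.
\end{enumerate}
\end{theorem}

Since $\|F_D\|\le|\Sp|\operatorname{vis}(D,k)$, the estimate \eqref{mainest} follows from (i) and (ii), and it also holds for the operator norm.

One may instead fix the frequency and enlarge the cloak. Let $R(\varepsilon)$ be the infimum of the radii $R$ for which some obstacle $D$ satisfies $O\subset D\subset\{|x|<R\}$ and $\operatorname{vis}(D,k)\le\varepsilon$.

\begin{corollary}\label{size}
Fix $O$ and $k>0$. There are positive constants $c_n'$ and $C_n'$, depending only on $n$, such that for all small enough $\varepsilon$
$$c_n'\left(\frac{\log(1/\varepsilon)}{\log\log(1/\varepsilon)}\right)^{\frac{n-1}n}\le k\,R(\varepsilon)\le C_n'\left(\frac{\log(1/\varepsilon)}{\log\log(1/\varepsilon)}\right)^{\frac{n-1}n}.$$
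\end{corollary}

\begin{remark}\label{illusion}
The same accuracy is available for disguising $O$ as any other obstacle $T$, which need not lie in $U$. With a smaller constant $c_n>0$, and for $k\ge k_0(O,U,T)$, there is $D\in\mathcal A(O,U)$, diffeomorphic to $O$, such that $\max|u_D^\infty-u_T^\infty|\le e^{-c_n\E(k)}$.
\end{remark}

The exponent in \eqref{mainest} comes from comparing two numbers. About $L^{n-1}$ independent incident waves reach $U$ with an amplitude larger than $(k/L)^L$. On the other hand, $U\setminus O$ has room for about $k^n|U\setminus O|$ resonators. We show that one resonator can cancel one wave, and that no design does better by more than a constant factor. Hence the accuracy is governed by the volume available to the coating, and not by its shape or by the area of $\partial O$.

Let us compare these results with earlier work. We know of no published result that gives the order of the least visibility.

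\begin{enumerate}
\item \emph{Invisibility with mirrors.} In geometrical optics no body with a mirror surface is invisible in all directions \cite{PR}. Plakhov \cite{P} asked how small an index of visibility can be in a given class of such bodies. Theorem \ref{main} answers the corresponding question for waves. Lakshtanov, Sleeman and Vainberg \cite{LSV} studied waves incident from one direction on a polyhedron that is invisible to rays in that direction. They proved that the total cross section, averaged in the impedance, tends to zero along a sequence of frequencies. Here all directions are treated at once, at every large frequency, with an obstacle that depends on the frequency.

\item \emph{Cloaking and wave shaping.} Approximate cloaks at a fixed energy can be made of potentials with no restriction on their sign \cite{GKLU}. Ramm \cite{R1} asked which radiation patterns can be produced by small sound-soft particles. Such particles only generate nonnegative potentials, and part (ii) measures the price of this restriction. The closest construction to ours is that of Chesnel, Heleine and Nazarov \cite{CHN}, who hide an obstacle in an acoustic waveguide by adding thin tuned resonators one after the other. We use this idea. In free space infinitely many waves are scattered, so we need in addition that a resonator of \emph{fixed} size can act on an \emph{arbitrary} wave.

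\item \emph{Monotonicity and instability.} Monotonicity of scattering data up to a subspace of finite dimension was developed in \cite{GH,HPS}. Our lower bound is a quantitative argument of this type. Its dimension count uses the comparison of Dirichlet and Neumann eigenvalues of Friedlander \cite{Fr} and Filonov \cite{Fi}. Exponential instability of the inverse obstacle problem, and its dependence on the frequency, were studied in \cite{DR,RS} under uniform smoothness bounds. Remark \ref{illusion} shows that without such bounds, obstacles at a fixed distance from each other can have full data that differ by less than any exponential $e^{-Ck}$.
\end{enumerate}

Three points are left open. The constants $c_n$ and $C_n$ that we obtain are different. Our obstacles are tuned to one wave number, and we do not estimate the size of their smallest details. Finally, the construction needs thin tubes that pass each other, so it does not apply in the plane.

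Section 2 outlines the proof of Theorem \ref{main} and Section 3 gives it in full. Corollary \ref{size} is proved in Section 4 and Remark \ref{illusion} in Section 5. The appendix constructs the cavities used as resonators.

\section{A brief description of the proof of Theorem \ref{main}}

\begin{enumerate}
\item A nonnegative potential is a limit of clusters of small sound-soft balls, and these balls can be tied to $O$ by thin tubes. So we may design the coating with nonnegative potentials.

\item We start from the solid obstacle $\overline U$ and mark $M\approx k^n|U\setminus O|$ disjoint balls in $U\setminus O$, each of a radius comparable to the wavelength.

\item Inside one of these balls we dig a cavity whose eigenfunction has prescribed signs at prescribed points of the surface of the ball. We couple the cavity to the outside through a nearly opaque wall. After tuning, its only effect is a change of rank one of the scattering matrix. Every such change that respects unitarity and reciprocity can be approximated in this way.

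\item With the $M$ balls we remove the $M$ largest eigenvalues of $F_{\overline U}$. The remaining ones are at most $\exp(-cL\log(L/k))$, where $L^{n-1}\approx M$. This gives (i).

\item For (ii), we bound $\|F_D\|$ from below by the Helmholtz energy of the scattered field. This energy has at most $Ck^n|U\setminus O|$ negative directions, whatever $D$ is. Hence it is positive for some incident wave made of spherical harmonics of degree at most $C'L$, and such a wave cannot be too small on $O$.
\end{enumerate}

\section{The detailed proof of Theorem \ref{main}}

\subsection{Scattering matrices and their approximation}

In Sections 3.1--3.3 the wave number is fixed. For $g\in L^2(\Sp)$ put
$$\Hg g(x):=\int_\Sp e^{ik\theta\cdot x}g(\theta)\,d\theta,\qquad Jg(\theta):=\overline{g(-\theta)},\qquad \gamma:=\frac{k^{n-2}}{4(2\pi)^{n-1}} .$$
Then $\operatorname{Im}\Phi=\gamma\,\Hg1$, and every outgoing solution satisfies
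\begin{equation}\label{flux}
\operatorname{Im}\int_{\partial B}\overline w\,\partial_rw=\gamma\|w^\infty\|^2 .
\end{equation}

A \emph{medium} is a pair $(K,V)$, where $K\subset\overline U$ is an obstacle and $0\le V\in C_c^\infty(U\setminus K)$. Its total field solves $(-\Delta+V-k^2)u=0$ outside $K$ and vanishes on $\partial K$. By Rellich's lemma and unique continuation, this problem is well posed. If $F$ is its far-field operator, the scattering matrix
$$S:=I+2i\gamma F$$
is unitary and \emph{reciprocal}, that is, $JSJ=S^*$; see \cite{CK}. Consequently $SJ$ is an antiunitary involution. We write $S_D$ for the scattering matrix of the medium $(D,0)$. For an operator $A$ with a continuous kernel, $\kn A$ is the maximum modulus of the kernel. Scattering matrices will always be compared in this norm.

For limiting arguments we need a wider class. Fix a ball $B_0\supset\overline U$. A \emph{scatterer} is a lower semicontinuous quadratic functional $Q:H^1(\R^n)\to[0,\infty]$ that depends only on $u|_{B_0}$. Its equation is
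$$Q(u)<\infty,\qquad \int(\nabla u\cdot\nabla\overline v-k^2u\overline v)+Q(u,v)=0$$
for all compactly supported $v$ with $Q(v)<\infty$. We call $Q$ \emph{regular} if zero is the only outgoing solution. The scattering problem is then well posed, by the Fredholm alternative. A medium is the regular scatterer equal to $\int V|u|^2$ if $u=0$ on $K$, and to $+\infty$ otherwise.

Let $G_Qf$ be the minimizer of $\|u\|_{H^1}^2+Q(u)-2\operatorname{Re}\int f\overline u$. We write $Q_j\to Q$ if $G_{Q_j}f\to G_Qf$ in $L^2$ for every $f\in L^2(\R^n)$. Since $\|G_Q\|\le1$, this convergence is metrizable, so diagonal sequences can be taken. It holds in each of the following cases; the first two are the monotone convergence theorems for forms \cite{Si}.
\begin{enumerate}
\item[(a)] $Q_j$ increases pointwise to $Q$.
\item[(b)] $Q_j$ is the Dirichlet condition on a compact set $D_j$, the sets $D_j$ decrease, and $Q$ is the Dirichlet condition on $\bigcap D_j$.
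\item[(c)] $Q_j$ and $Q$ are finite on the same space, and there $|Q_j(u)-Q(u)|\le o(1)\|u\|_{H^1}^2$.
\end{enumerate}

\begin{lemma}\label{cont}
If $Q_j\to Q$ and all these scatterers are regular, then the far-field patterns converge uniformly on $\Sp\times\Sp$.
\end{lemma}

\begin{proof}
Let $B$ be a ball containing $\overline{B_0}$, and let $\chi\in C_c^\infty(B)$ equal $1$ near $\overline{B_0}$. Suppose that $u_j$ solves the problem for $Q_j$ with the incident wave $t_je^{ik\theta_j\cdot x}$, where $t_j\to t$, $\theta_j\to\theta$ and $\|u_j\|_{L^2(B)}\le1$. Caccioppoli's inequality bounds $u_j$ in $H^1_{loc}(B)$. By compactness and Green's representation of the outgoing part, a subsequence converges to some $u$ in $L^2_{loc}(\R^n)$, and smoothly outside $\overline{B_0}$. We can pass to the limit in
$$\chi u_j=G_{Q_j}\big((1+k^2)\chi u_j-[\Delta,\chi]u_j\big).$$
Hence $u$ solves the problem for $Q$ with the incident wave $te^{ik\theta\cdot x}$.

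If the total fields of $Q_j$ were unbounded in $L^2(B)$, we could normalize them and obtain a nonzero solution with $t=0$. This contradicts the regularity of $Q$. So they are bounded, and the case $t_j=1$ together with \eqref{farfield} gives the claim.
\end{proof}

\begin{lemma}\label{holes}
Every medium $(O,V)$ is a limit of obstacles $D_j\in\mathcal A(O,U)$ which are diffeomorphic to $O$ and satisfy $|D_j\setminus O|\to0$.
\end{lemma}

\begin{proof}
We first recall the construction of Cioranescu and Murat \cite{CM}. At each $x_l\in\epsilon\mathbb Z^n$ with $V(x_l)>0$, put the closed ball of radius $r_l$ given by $(n-2)|\Sp|r_l^{n-2}=V(x_l)\epsilon^n$. Let $K_\epsilon$ be the union of $O$ and these balls. Let $\omega_\epsilon$ be the continuous function that vanishes on the balls, is harmonic in the shells $r_l<|x-x_l|<\epsilon/2$, and equals $1$ elsewhere. Then $\omega_\epsilon-1\to0$ weakly in $H^1$.

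Off the balls, $-\Delta\omega_\epsilon$ is a sum of uniform measures on the spheres $|x-x_l|=\epsilon/2$, of masses $(1+o(1))V(x_l)\epsilon^n$. By the trace and Poincar\'e inequalities in each lattice cell, this sum tends to $V$ strongly in $H^{-1}$. Test the equation $(1-\Delta)u_\epsilon=f$, $u_\epsilon\in H_0^1(\R^n\setminus K_\epsilon)$, with $\omega_\epsilon\phi$, where $\phi\in C_c^\infty(\R^n\setminus O)$. In the limit we get $(1-\Delta+V)u=f$ in $\R^n\setminus O$. Thus $(K_\epsilon,0)\to(O,V)$, and clearly $|K_\epsilon\setminus O|\to0$.

Since $U$ is connected and $n\ge3$, we can join each ball to $\partial O$ by a smooth arc in $U$, so that the arcs are disjoint and meet $K_\epsilon$ only transversally at their ends. Thickening the arcs and rounding the corners gives a decreasing family of obstacles diffeomorphic to $O$. The arcs have zero capacity, so by (b) this family converges to $(K_\epsilon,0)$. A diagonal sequence has the required properties.
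\end{proof}

\subsection{The case of a single resonator}

Let $\rho_n$ be four times the first positive zero of the Bessel function $J_{n/2-1}$. The following lemma is proved in the appendix. The important point is that the radius does not depend on the number of points.

\begin{lemma}\label{cavity}
Let $W$ be an open ball of radius $\rho_n/k$, let $y_1,\dots,y_N\in\partial W$ be distinct, and let $s_1,\dots,s_N\in\{1,-1\}$. There are a smooth domain $\Omega'\subset W$, which coincides with $W$ near each $y_j$, and a function $0\le\tau\in C^\infty(\overline W)$ with the following property. The Dirichlet operator $-\Delta+\tau$ in $\Omega'$ has a simple eigenvalue $\lambda<k^2$, with a real normalized eigenfunction $\varphi$ satisfying $s_j\,\partial_\nu\varphi(y_j)>0$ for all $j$.
\end{lemma}

We denote by $\Pi_f$ the orthogonal projection of $L^2(\Sp)$ onto $\mathbb Cf$.

\begin{proposition}\label{one}
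Let $(K\cup\overline W,V)$ be a medium with scattering matrix $S$, where $W$ is an open ball of radius $\rho_n/k$ and $\overline W\cap K=\emptyset$. Let $0\ne f\in C(\Sp)$ satisfy $SJf=f$, and let $|\zeta|=1$. Then
$$\big(I+(\zeta-1)\Pi_f\big)S$$
is a limit of scattering matrices of media $(K,V+V')$ with $0\le V'\in C_c^\infty(W)$.
\end{proposition}

\begin{proof}
Put $\Gamma=\partial W$ and $\Omega=\R^n\setminus(K\cup\overline W)$. Let $\nu$ be the outer normal of $W$, and let $\langle\cdot,\cdot\rangle$ be the \emph{bilinear} pairing on $\Gamma$. Let $u_0(\cdot,\theta)$ be the total field of the given medium, and put $p_\theta=\partial_\nu u_0(\cdot,\theta)|_\Gamma$. For $g\in H^{1/2}(\Gamma)$, let $w_g$ be the outgoing solution of $(-\Delta+V-k^2)w=0$ in $\Omega$ with the values $g$ on $\Gamma$ and $0$ on $\partial K$. Green's formula for $w_g$ and $u_0(\cdot,-\hat x)$ gives
\begin{equation}\label{mixed}
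w_g^\infty(\hat x)=\langle p_{-\hat x},g\rangle .
\end{equation}

\medskip\noindent\emph{Step 1. The patterns radiated by real data.}
Let $a\in C^\infty(\Gamma)$ be real and let $h=w_a^\infty$. We claim that
\begin{equation}\label{real}
SJh=h .
\end{equation}
Outside a large ball, $w_a=\Phi*\sigma$ for some $\sigma\in C_c^\infty$. Since $\overline\Phi=\Phi-2i\gamma\Hg1$, we have there
$$w_a-\overline{w_a}=2i\gamma\,\Hg(Jh)+\Phi*(\sigma-\overline\sigma).$$
The left side solves the equation in $\Omega$ and vanishes on $\partial\Omega$. So it is the total field of the incident wave $2i\gamma\Hg(Jh)$, and its scattered part has the pattern $h-Jh$. Thus $2i\gamma FJh=h-Jh$, which is \eqref{real}.

For $y\in\Gamma$ put $f_y(\hat x)=p_{-\hat x}(y)$. Letting $a$ tend to $\delta_y$, we get $SJf_y=f_y$. The complex span of the $f_y$ is dense in $C(\Sp)$, by a standard duality argument (compare \cite{R2}). Indeed, suppose that a measure $\mu$ annihilates every $f_y$. Then $\int u_0(\cdot,-\hat x)\,d\mu(\hat x)$ has zero Cauchy data on $\Gamma$, so it vanishes in $\Omega$. The entire solution $\int e^{-ik\hat x\cdot x}d\mu(\hat x)$ is therefore outgoing, hence zero, and $\mu=0$.

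The real-linear map $\frac12(I+SJ)$ is bounded on $C(\Sp)$. It fixes $f$ and each $f_y$, and it sends $if_y$ to $0$. Hence $f$ is a uniform limit of sums $\sum_{j=1}^Nt_jf_{y_j}$ with distinct $y_j$ and real $t_j\ne0$.

Fix such a sum and apply Lemma \ref{cavity} with $s_j=\operatorname{sign}t_j$. Put $\psi=\partial_\nu\varphi$. Let $\Gamma_0$ be a union of small disjoint open caps around the $y_j$, so small that $\Omega'$ coincides with $W$ near $\overline{\Gamma_0}$ and $\psi\ne0$ on $\overline{\Gamma_0}$. We can approximate $\sum t_j\delta_{y_j}$ by real functions $a\in C_c^\infty(\Gamma_0)$ with $a\psi\ge0$. By \eqref{mixed}, $h=w_a^\infty$ is then as close to $f$ as we wish. The set of limits in the statement is closed. So it suffices to treat such a function $h\ne0$ in place of $f$, and to assume that $\zeta\ne1$.

\medskip\noindent\emph{Step 2. A cavity behind a nearly opaque wall.}
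Let $m=a/\psi$ on $\Gamma_0$ and $m=0$ on the rest of $\Gamma$. This function is smooth and nonnegative, and $\langle\psi,a\rangle>0$. For $\beta\in\R$ and small $\eta>0$ put
\begin{equation}\label{tuning}
z=\lambda-\eta\langle\psi,a\rangle+\beta\eta^2 .
\end{equation}
Then $z<\lambda<k^2$, and $z$ is not an eigenvalue of $-\Delta+\tau$ in $\Omega'$. Define the scatterer
\begin{equation}\label{wall}
Q_\eta(u)=\int V|u|^2+\int_{\Omega'}(\tau+k^2-z)|u|^2+\int_\Gamma\frac{|u|^2}{\eta m}
\end{equation}
if $u=0$ a.e.\ on $K\cup(W\setminus\Omega')$, and $Q_\eta(u)=\infty$ otherwise. Finiteness of the last integral includes the condition $u=0$ where $m=0$.

This scatterer is a limit of media $(K,V+V')$ of the required kind. To see it, replace $1/(\eta m)$ by $\min(j,1/(\eta m))$, and the constraint on $W\setminus\Omega'$ by the term $j\int_{W\setminus\Omega'}|u|^2$. The resulting forms increase to $Q_\eta$, so (a) applies. For fixed $j$, spread the surface density over a layer of thickness $\delta$ inside $W$. This changes the form by $O(\delta^{1/2})\|u\|^2_{H^1}$. Then approximate the resulting bounded potential in $L^{n/2}$ by nonnegative functions of $C_c^\infty(W)$. Both operations are covered by (c).

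By Lemma \ref{cont}, it remains to prove that $Q_\eta$ is regular for small $\eta$, and that for a suitable $\beta$ its scattering matrix tends to $(I+(\zeta-1)\Pi_h)S$ as $\eta\to0$.

\medskip\noindent\emph{Step 3. Reduction to the wall.}
Let $X$ be the Hilbert space of those $g\in H^{1/2}(\Gamma)$ for which $\int_\Gamma|g|^2/m<\infty$. For $g\in X$, let $v_g$ solve $(-\Delta+\tau-z)v=0$ in $\Omega'$, with the values $g$ on $\Gamma_0$ and $0$ on the rest of $\partial\Omega'$. Green's formula gives $\int v_g\varphi=\langle\psi,g\rangle/(z-\lambda)$. Hence, on $\Gamma_0$,
\begin{equation}\label{dtn}
\partial_\nu v_g-\partial_\nu w_g=\Lambda(z)g+\frac{\langle\psi,g\rangle}{z-\lambda}\,\psi ,
\end{equation}
where $\Lambda(z)$ is holomorphic near $z=\lambda$. This operator is the sum of two Dirichlet-to-Neumann maps, with the pole removed. It is symmetric for $\langle\cdot,\cdot\rangle$, and it is pseudodifferential with principal symbol $2|\xi|$. In particular, $\Lambda(z)a$ depends continuously on $z$ in $L^2(\Gamma_0)$, and
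$$\operatorname{Re}\langle\Lambda(z)g,\overline g\rangle\ge c\|g\|_{H^{1/2}}^2-C\|g\|_{L^2}^2$$
uniformly for $z$ near $\lambda$. The interior part is real for real $z$, so \eqref{flux} gives
\begin{equation}\label{imag}
\operatorname{Im}\langle\Lambda(\lambda)a,a\rangle=-\operatorname{Im}\int_\Gamma\overline{w_a}\,\partial_\nu w_a=-\gamma\|h\|^2 .
\end{equation}

A total field of $Q_\eta$ equals $u_0(\cdot,\theta)+w_g$ in $\Omega$ and $v_g$ in $\Omega'$, where $g\in X$ is its trace on $\Gamma$. By \eqref{wall} and \eqref{dtn}, the equation for $g$, tested against $X$, is
\begin{equation}\label{reduced}
\Big(\frac1m+\eta\Lambda(z)\Big)g+\frac{\eta\langle\psi,g\rangle}{z-\lambda}\,\psi=\eta\,p_\theta .
\end{equation}
Since $\|g\|^2_{L^2}\le(\max m)\int|g|^2/m$, for small $\eta$ we have
$$\operatorname{Re}\Big\langle\Big(\frac1m+\eta\Lambda(z)\Big)g,\overline g\Big\rangle\ge\frac12\int_\Gamma\frac{|g|^2}m+c\eta\|g\|_{H^{1/2}}^2 .$$
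By the Lax--Milgram lemma, $1/m+\eta\Lambda(z)$ has a symmetric inverse $\mathcal R$, which is bounded on $L^2(\Gamma_0)$ uniformly in $\eta$. Put $b=\mathcal R\psi$ and $d=z-\lambda+\eta\langle\psi,b\rangle$. If $d\neq0$, then \eqref{reduced} has exactly one solution, namely
\begin{equation}\label{solution}
g=\eta\,\mathcal Rp_\theta-\frac{\eta^2}d\,\langle b,p_\theta\rangle\,b .
\end{equation}

\medskip\noindent\emph{Step 4. The limit $\eta\to0$.}
We have $a=m\psi\in X$ and $(1/m+\eta\Lambda(z))a=\psi+\eta\Lambda(z)a$. Therefore $b=a-\eta\mathcal R\Lambda(z)a$, and $b\to a$ in $L^2$. By symmetry of $\mathcal R$,
$$\langle\psi,b\rangle=\langle\psi,a\rangle-\eta\langle b,\Lambda(z)a\rangle .$$
With \eqref{tuning} and \eqref{imag}, this gives
$$\frac d{\eta^2}=\beta-\langle b,\Lambda(z)a\rangle\longrightarrow\beta'+i\gamma\|h\|^2,\qquad \beta':=\beta-\operatorname{Re}\langle a,\Lambda(\lambda)a\rangle .$$
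So $d\ne0$ for small $\eta$. The same computation with $p_\theta$ replaced by $0$ shows that $Q_\eta$ is regular. By \eqref{mixed} and \eqref{solution}, the far-field pattern of $Q_\eta$ minus that of the given medium is
$$\langle p_{-\hat x},g\rangle\longrightarrow-\frac{h(\hat x)\,h(-\theta)}{\beta'+i\gamma\|h\|^2},$$
uniformly in $\hat x$ and $\theta$. By \eqref{real}, $Jh=S^*h$, so $h(\hat x)h(-\theta)$ is the kernel of $\|h\|^2\Pi_hS$. Hence the scattering matrix of $Q_\eta$ tends to
$$\big(I+(\zeta'-1)\Pi_h\big)S,\qquad \zeta'=\frac{\beta'-i\gamma\|h\|^2}{\beta'+i\gamma\|h\|^2}.$$
As $\beta$ runs over $\R$, the number $\zeta'$ runs over the unit circle without the point $1$. We choose $\beta$ so that $\zeta'=\zeta$.
\end{proof}

\subsection{The case of many resonators}

\begin{proposition}\label{many}
Suppose that $U\setminus O$ contains $M$ disjoint closed balls of radius $\rho_n/k$. Let $S'$ be a reciprocal unitary operator such that $S'-S_{\overline U}$ has a continuous kernel and rank at most $M$. Then for every $\varepsilon>0$ there is $D\in\mathcal A(O,U)$, diffeomorphic to $O$, with $|D\setminus O|<\varepsilon$ and $\kn{S_D-S'}<\varepsilon$.
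\end{proposition}

\begin{proof}
We may discard some balls and assume that the rank equals $M$. Put $S_0=S_{\overline U}$ and $Z=S'S_0^*$. By reciprocity,
$$(S_0J)Z(S_0J)=S_0JS'J=Z^* .$$
So the antiunitary involution $S_0J$ preserves each eigenspace of $Z$. Consequently
$$Z=I+\sum_{j=1}^M(\zeta_j-1)\Pi_{f_j},\qquad |\zeta_j|=1,\qquad S_0Jf_j=f_j,$$
with orthonormal $f_j$. They are continuous, because they lie in the range of $S'-S_0$. Define
$$S_i=\big(I+(\zeta_i-1)\Pi_{f_i}\big)S_{i-1},\qquad 1\le i\le M .$$
By orthogonality, $S_M=S'$ and $S_{i-1}Jf_i=f_i$.

Let $\overline W_1,\dots,\overline W_M$ be the balls, and put $K_i=O\cup\bigcup_{j>i}\overline W_j$. We show by induction that $S_i$ is a limit of scattering matrices of media $(K_i,V)$.

For $i=0$, take potentials in $C_c^\infty(U\setminus K_0)$ that increase to $+\infty$ on $U\setminus K_0$, and use (a) and Lemma \ref{cont}. Next, let $\widetilde S$ be the scattering matrix of a medium $(K_{i-1},V)$, and put $\tilde f=\frac12(f_i+\widetilde SJf_i)$. Then $\widetilde SJ\tilde f=\tilde f$, and $\tilde f\to f_i$ uniformly as $\widetilde S\to S_{i-1}$. By Proposition \ref{one}, applied to the ball $W_i$, the operator $(I+(\zeta_i-1)\Pi_{\tilde f})\widetilde S$ is a limit of scattering matrices of media with obstacle $K_i$. This operator tends to $S_i$, which completes the induction.

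Since $K_M=O$, Lemmas \ref{holes} and \ref{cont} finish the proof.
\end{proof}

\subsection{The estimate from above}

From now on $k$ is large. Let $\mathcal P_L\subset L^2(\Sp)$ be the span of the spherical harmonics of degree at most $L$. It contains the restrictions of all polynomials of degree at most $L$, and
\begin{equation}\label{dim}
\dim\mathcal P_L\sim\frac{2L^{n-1}}{(n-1)!},\qquad L\to\infty .
\end{equation}
We use the following theorem of Burq \cite{Bu}. If $T$ is an obstacle, $R_T(k)$ is the outgoing resolvent of the Dirichlet Laplacian in $\R^n\setminus T$, and $\chi\in C_c^\infty(\R^n)$, then
\begin{equation}\label{burq}
\|\chi R_T(k)\chi\|_{L^2\to L^2}\le Ce^{Ck},\qquad k\ge1 .
\end{equation}

The operator $S_T-I$ is compact and normal, and $J$ preserves its eigenspaces. So we can write
$$S_T=I+\sum_{j\ge1}\mu_j\Pi_{\phi_j},\qquad |\mu_1|\ge|\mu_2|\ge\dots,$$
with smooth orthonormal functions $\phi_j=J\phi_j$. The operator
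$$S_T^{(M)}:=I+\sum_{j>M}\mu_j\Pi_{\phi_j}$$
is unitary and reciprocal. The difference $S_T^{(M)}-S_T$ has a smooth kernel and rank at most $M$.

\begin{lemma}\label{tail}
There is $C=C(T)$ such that, for $k\ge2$, $L\ge1$ and $M\ge\dim\mathcal P_L$,
\begin{equation}\label{tails}
\sup_{\theta\in\Sp}\sum_j|\mu_j|^{1/2}|\phi_j(\theta)|^2\le Ck^{2n+2},\qquad \kn{S_T^{(M)}-I}\le e^{Ck}\Big(\frac{Ck}L\Big)^{L/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $g\perp\mathcal P_L$ with $\|g\|=1$, and let $B\supset T$ be a fixed ball. In the integrals for $\Hg g$ and $\nabla\Hg g$ we may subtract from the kernel any polynomial in $\theta$ of degree at most $L$. Taylor's formula then gives $\|\Hg g\|_{H^1(B)}\le Ck(Ck/L)^L$.

Let $\chi\in C_c^\infty(B)$ equal $1$ near $T$. The scattered field of $\Hg g$ is $w=-\chi\Hg g-R_T(k)[\Delta,\chi]\Hg g$. Its pattern is $\int e^{-ik\hat x\cdot y}[\Delta,\chi]w\,dy$, which is at most $Ck\|w\|_{L^2(B\setminus T)}$ after an integration by parts. Hence \eqref{burq} yields
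\begin{equation}\label{high}
\|(S_T-I)g\|\le e^{Ck}(Ck/L)^L .
\end{equation}
By the min-max principle, $|\mu_{M+1}|$ has the same bound.

Let $\epsilon_l$ be the norm of $S_T-I$ on the harmonics of degree $l$. We always have $\epsilon_l\le2$, and by \eqref{high}, $\epsilon_l\le2^{-l}$ for $l\ge C'k$. Let $Y_{l,\theta}$ be the zonal harmonic that represents evaluation at $\theta$ in degree $l$, so that $\|Y_{l,\theta}\|\le C(1+l)^n$. Minkowski's and Jensen's inequalities give
$$\Big(\sum_j|\mu_j|^{1/2}|\phi_j(\theta)|^2\Big)^{1/2}\le\sum_l\big\||S_T-I|^{1/4}Y_{l,\theta}\big\|\le\sum_l\epsilon_l^{1/4}\|Y_{l,\theta}\|\le Ck^{n+1}.$$
This is the first estimate. By the Cauchy--Schwarz inequality, it implies $\kn{S_T^{(M)}-I}\le Ck^{2n+2}|\mu_{M+1}|^{1/2}$, and the second estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Consider a grid of cubes of side $3\rho_n/k$. For large $k$, it shows that $U\setminus O$ contains
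\begin{equation}\label{count}
M=\Big\lfloor\tfrac12(3\rho_n)^{-n}k^n|U\setminus O|\Big\rfloor
\end{equation}
disjoint closed balls of radius $\rho_n/k$. Let $L$ be the largest integer with $\dim\mathcal P_L\le M$. By \eqref{dim}, the ratio $L/(k^n|U\setminus O|)^{1/(n-1)}$ tends to a positive constant that depends only on $n$. In particular $\log(L/k)\sim(\log k)/(n-1)$ and $k=o(L)$. Lemma \ref{tail} therefore gives
$$\kn{S_{\overline U}^{(M)}-I}\le e^{-2c_n\E(k)}$$
for large $k$, with $c_n>0$ depending only on $n$. Apply Proposition \ref{many} to $S'=S_{\overline U}^{(M)}$, with $\varepsilon\le e^{-2c_n\E(k)}$. Since $\kn{S_D-I}=2\gamma\operatorname{vis}(D,k)$ and $\gamma\ge1$ for large $k$, part (i) follows.
\end{proof}

\subsection{The estimate from below}

Let $B\supset\overline U$ be a ball centred at the origin, and let $D\in\mathcal A(O,U)$. For $g\in L^2(\Sp)$, let $u$ be the total field of the incident wave $\Hg g$, extended by zero to $D$. Put $w[g]=u-\Hg g$. This function belongs to $H^1(B)$, depends linearly on $g$, and equals $-\Hg g$ on $O$. For an open set $G$ we write
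$$q_G(v)=\int_G\big(|\nabla v|^2-k^2|v|^2\big).$$

\begin{lemma}\label{energy}
We have $q_B(w[g])\le\|F_D\|\,\|g\|^2$.
\end{lemma}

\begin{proof}
Write $w=w[g]$ and
$$e(v)=\int_B(\nabla w\cdot\nabla\overline v-k^2w\overline v)-\int_{\partial B}\overline v\,\partial_rw .$$
Since $w$ solves the Helmholtz equation outside $D$ and $u=0$ on $D$, we have $e(u)=0$. Green's formula and \eqref{farfield} give $e(\Hg g)=(F_Dg,g)$. Hence $e(w)=-(F_Dg,g)$. Finally, $\operatorname{Re}\int_{\partial B}\overline w\,\partial_rw\le0$. Indeed, the radial factors of an outgoing solution are the functions $r^{1-n/2}H^{(1)}_{l+n/2-1}(kr)$, whose moduli decrease by Nicholson's formula.
\end{proof}

For a bounded smooth open set $G$, let $N_G^{\rm Neu}(t)$ and $N_G^{\rm Dir}(t)$ count the Neumann and Dirichlet eigenvalues that do not exceed $t$. By Weyl's law, both are asymptotic to $\varpi_n|G|t^{n/2}$, where $\varpi_n$ depends only on $n$. The next lemma adapts the argument of \cite{Fr,Fi}.

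\begin{lemma}\label{index}
Let $0<\delta<1/2$. Let $\mathcal V\subset H^1(G)$ be a space of solutions of $(\Delta+k^2)v=0$ on which $q_G(v)\le\delta k^2\|v\|_{L^2(G)}^2$. Then
$$\dim\mathcal V\le N_G^{\rm Neu}\big((1+2\delta)k^2\big)-N_G^{\rm Dir}\big((1-2\delta)k^2\big).$$
\end{lemma}

\begin{proof}
Let $\mathcal W$ be spanned by the Dirichlet eigenfunctions with eigenvalues at most $(1-2\delta)k^2$. The spaces $\mathcal V$ and $\mathcal W$ are orthogonal for $q_G$, and $q_G$ is negative definite on $\mathcal W$. So their sum is direct. For $v\in\mathcal V$ and $\phi\in\mathcal W$,
$$q_G(v+\phi)\le\delta k^2\|v\|^2-2\delta k^2\|\phi\|^2\le2\delta k^2\|v+\phi\|^2 .$$
The min-max principle for the Neumann problem gives the result.
\end{proof}

We also need a lower bound for incident waves of low degree. If $g$ is a spherical harmonic of degree $l$, then
$$\Hg g(r\hat x)=(2\pi)^{n/2}i^l(kr)^{1-n/2}J_{l+n/2-1}(kr)\,g(\hat x).$$
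Moreover, $J_\alpha(t)\ge(t/2)^\alpha/(2\Gamma(\alpha+1))$ for $0\le t\le1$ and $\alpha\ge0$. By orthogonality of different degrees, there is $C=C(n)$ such that
\begin{equation}\label{core}
\int_{|x|<t/k}|\Hg g|^2\ge k^{-n}\,t^{2L+n}\,e^{-CL\log L}\,\|g\|^2,\qquad g\in\mathcal P_L,\quad L\ge2,\quad 0<t\le1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Consider on $\mathcal P_L$ the three Hermitian forms
$$q_{\operatorname{int}O}(w[g])-\delta k^2\int_O|w[g]|^2,\qquad q_{B\setminus\overline U}(w[g]),\qquad q_{U\setminus O}(w[g]).$$
If one of them is negative definite on a subspace, then the restriction of $w[g]$ to the corresponding set is injective on that subspace. In $\operatorname{int}O$ and in $B\setminus\overline U$, the function $w[g]$ solves the Helmholtz equation. By Lemma \ref{index} and Weyl's law, the first two forms together have at most $(C\delta|B|+o(1))k^n$ negative eigenvalues. The third has at most $N^{\rm Neu}_{U\setminus O}(k^2)$. These bounds do not depend on $D$ or $L$.

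Fix $\delta=\delta(O,U)$ so small that, for large $k$, the three numbers add up to at most $2\varpi_n|U\setminus O|k^n$. Let $L$ be the least integer for which $\dim\mathcal P_L$ exceeds this quantity. Each form is nonnegative on a subspace whose codimension is its number of negative eigenvalues. So there is $g\in\mathcal P_L$, with $\|g\|=1$, on which all three forms are nonnegative. For large $k$, the set $O$ contains the ball $|x|<1/k$. Adding the three inequalities and using Lemma \ref{energy} and \eqref{core}, we obtain
$$\|F_D\|\ge q_B(w[g])\ge\delta k^2\int_O|\Hg g|^2\ge\delta k^{2-n}e^{-CL\log L}.$$
By \eqref{dim}, $L\le C(n)(k^n|U\setminus O|)^{1/(n-1)}$ and $\log L\le2\log k$ for large $k$. Hence the right side is at least $e^{-C_n\E(k)}$ for large $k$. This ends the proof of Theorem \ref{main}.
\end{proof}

\section{Proof of Corollary \ref{size}}

Put $\Theta(R)=(kR)^{n/(n-1)}\log(kR)$. Below, $c$ and $C$ depend only on $n$, and $R$ is large in terms of $O$ and $k$.

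Apply Theorem \ref{main}(i) to the balls $\{|x|\le1/2\}$ and $\{|x|<1\}$, at the wave number $kR$, and dilate by $R$. The dilation multiplies the far-field pattern by $R^{n-2}$. We obtain an obstacle $D$ with $O\subset D\subset\{|x|<R\}$ and
$$\operatorname{vis}(D,k)\le e^{-c\Theta(R)} .$$

Conversely, let $D$ be any obstacle with $O\subset D\subset\{|x|<R\}$, and let $B=\{|x|<2R\}$. The form $q_B(w[g])-k^2\int_B|w[g]|^2$ has at most $N_B^{\rm Neu}(2k^2)\le C(kR)^n$ negative eigenvalues. So it is nonnegative on some unit vector $g\in\mathcal P_L$, where $L=\lceil C(kR)^{n/(n-1)}\rceil$. Fix $t\le1$ such that $O$ contains the ball $|x|<t/k$. Lemma \ref{energy} and \eqref{core} give
$$|\Sp|\operatorname{vis}(D,k)\ge\|F_D\|\ge k^{2-n}\,t^{2L+n}e^{-CL\log L}.$$
Thus $\operatorname{vis}(D,k)\ge e^{-C\Theta(R)}$ for large $R$, with a larger $C$.

The second bound shows that $R(\varepsilon)\to\infty$ as $\varepsilon\to0$. The two bounds together show that $\Theta(R(\varepsilon))/\log(1/\varepsilon)$ stays between two positive constants depending only on $n$. Solving for $kR(\varepsilon)$ gives the corollary. \qed

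\section{Justification of Remark \ref{illusion}}

Only the choice of $S'$ changes. Let $M$ be given by \eqref{count}, and put $p=\lfloor M/3\rfloor$. Write the eigenvalues of $S_T$ as $1+\mu_j=e^{i\alpha_j}$ with $|\alpha_j|\le\pi$, and define
$$Y=I+\sum_{j\le p}(e^{i\alpha_j/2}-1)\Pi_{\phi_j},\qquad S'=Y\,S_{\overline U}^{(p)}\,Y .$$
Both operators are unitary and reciprocal. The difference $S'-S_{\overline U}$ has a continuous kernel and rank at most $3p\le M$, so Proposition \ref{many} applies. Moreover,
$$S'-S_T=Y\big(S_{\overline U}^{(p)}-I\big)Y-\big(S_T^{(p)}-I\big).$$
Since $|e^{i\alpha_j/2}-1|\le|\mu_j|\le2$, the first estimate in \eqref{tails} gives $\kn{Y-I}\le Ck^{2n+2}$. Apply the second estimate to $\overline U$ and to $T$, with the largest $L$ such that $\dim\mathcal P_L\le p$. As in the proof of Theorem \ref{main}(i), we get $\kn{S'-S_T}\le e^{-2c_n\E(k)}$ for large $k$, with a smaller $c_n$. The remark follows. \qed

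\section{Appendix: Proof of Lemma \ref{cavity}}

The ball $W$ contains two disjoint closed balls of radius $0.4\rho_n/k$. Their first Dirichlet eigenvalue is $k^2/1.6^2<k^2/2$. Join the points $y_j$ with $s_j=1$ to the first ball, and the other points to the second ball, by disjoint arcs in $W$. This is possible because $n\ge3$. By thickening the arcs we obtain smooth connected domains $\Omega_+,\Omega_-\subset W$ with disjoint closures. Each contains its ball, and the one with the sign $s_j$ coincides with $W$ near $y_j$.

Let $\varphi_\pm$ be the positive normalized first Dirichlet eigenfunctions of $\Omega_\pm$, and let $\lambda_\pm<k^2/2$ be the eigenvalues. Choose $\tau_0\in C^\infty(\overline W)$ with $\tau_0\ge k^2/4$ and $\tau_0=\frac34k^2-\lambda_\pm$ on $\Omega_\pm$. Choose $\chi\in C^\infty(\overline W;[0,1])$ equal to $1$ on $\Omega_+$ and to $0$ on $\Omega_-$, and put $\tau_t=\tau_0+t\chi$. Fix $0<t_0<k^2/8$ so small that the following holds for $|t|\le t_0$. The two lowest eigenvalues of $-\Delta+\tau_t$ in $\Omega_+\cup\Omega_-$ are $\frac34k^2+t$ and $\frac34k^2$, and the third exceeds both by a fixed amount. Note that $\tau_t\ge0$.

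Join $\Omega_+$ to $\Omega_-$ by a thin tube, away from the points $y_j$. This gives smooth connected domains $\Omega_\delta\subset W$ that contain $\Omega_+\cup\Omega_-$, with $|\Omega_\delta\setminus(\Omega_+\cup\Omega_-)|\to0$ as $\delta\to0$. Any weak $H^1$ limit of functions of $H_0^1(\Omega_\delta)$ vanishes a.e.\ outside $\Omega_+\cup\Omega_-$, so it belongs to $H^1_0(\Omega_+\cup\Omega_-)$. By the min-max principle, the eigenvalues of $-\Delta+\tau_t$ in $\Omega_\delta$ therefore converge to those in $\Omega_+\cup\Omega_-$, uniformly in $t$. Along subsequences, the normalized eigenfunctions converge in $L^2$ to eigenfunctions of the limit problem.

Since $\Omega_\delta$ is connected, its first eigenvalue is simple and has a positive eigenfunction. For small $\delta$ the third eigenvalue is separated from the first two. Hence the second eigenvalue is simple too, and it is smaller than $k^2$. Let $\varphi_{\delta,t}$ be a corresponding real normalized eigenfunction. Its mass $\int_{\Omega_+}\varphi_{\delta,t}^2$ is continuous in $t$. As $\delta\to0$, this mass tends to $1$ for $t=t_0$ and to $0$ for $t=-t_0$. So for small $\delta$ it equals $1/2$ at some $t=t_\delta$.

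Along a subsequence, the first two eigenfunctions for $t=t_\delta$ converge to an orthonormal pair in the span of $\varphi_+$ and $\varphi_-$. The first limit is nonnegative. Both coefficients of the second limit have modulus $1/\sqrt2$, and by orthogonality they have opposite signs. After a change of sign, we thus have
$$\varphi_{\delta,t_\delta}\longrightarrow(\varphi_--\varphi_+)/\sqrt2 .$$
Near each $y_j$ the domain does not depend on $\delta$, so by elliptic regularity the convergence holds there in $C^1$. By Hopf's lemma, $\partial_\nu\varphi_\pm<0$ on $\partial\Omega_\pm$. Hence $s_j\,\partial_\nu\varphi_{\delta,t_\delta}(y_j)>0$ for all $j$ when $\delta$ is a small enough member of the subsequence. We take $\Omega'=\Omega_\delta$ and $\tau=\tau_{t_\delta}$. \qed

\begin{thebibliography}{99}

\bibitem{Bu} N. Burq, D\'ecroissance de l'\'energie locale de l'\'equation des ondes pour le probl\`eme ext\'erieur et absence de r\'esonance au voisinage du r\'eel, \emph{Acta Math.} 180 (1998), 1--29.

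\bibitem{CHN} L. Chesnel, J. Heleine and S. A. Nazarov, Acoustic passive cloaking using thin outer resonators, \emph{Z. Angew. Math. Phys.} 73 (2022); arXiv:2105.00922.

\bibitem{CM} D. Cioranescu and F. Murat, A strange term coming from nowhere, in \emph{Topics in the Mathematical Modelling of Composite Materials}, Birkh\"auser, 1997, 45--93.

\bibitem{CK} D. Colton and R. Kress, \emph{Inverse Acoustic and Electromagnetic Scattering Theory}, 4th ed., Springer, 2019.

\bibitem{DR} M. Di Cristo and L. Rondi, Examples of exponential instability for elliptic inverse problems, arXiv:math/0303126.

\bibitem{Fi} N. Filonov, On an inequality between Dirichlet and Neumann eigenvalues for the Laplace operator, \emph{St. Petersburg Math. J.} 16 (2005), 413--416.

\bibitem{Fr} L. Friedlander, Some inequalities between Dirichlet and Neumann eigenvalues, \emph{Arch. Rational Mech. Anal.} 116 (1991), 153--160.

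\bibitem{GKLU} A. Greenleaf, Y. Kurylev, M. Lassas and G. Uhlmann, Approximate quantum and acoustic cloaking, \emph{J. Spectr. Theory} 1 (2011), 27--80.

\bibitem{GH} R. Griesmaier and B. Harrach, Monotonicity in inverse medium scattering on unbounded domains, \emph{SIAM J. Appl. Math.} 78 (2018); arXiv:1802.06264.

\bibitem{HPS} B. Harrach, V. Pohjola and M. Salo, Dimension bounds in monotonicity methods for the Helmholtz equation, \emph{SIAM J. Math. Anal.} 51 (2019); arXiv:1901.08495.

\bibitem{LSV} E. Lakshtanov, B. D. Sleeman and B. Vainberg, High frequency scattering by a classically invisible body, \emph{SIAM J. Appl. Math.} 72 (2012); arXiv:1008.3469.

\bibitem{P} A. Plakhov, The problem of camouflaging via mirror reflections, \emph{Proc. R. Soc. A} 473 (2017); arXiv:1702.04199.

\bibitem{PR} A. Plakhov and V. Roshchina, Invisibility in billiards, \emph{Nonlinearity} 24 (2011), 847--854.

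\bibitem{R1} A. G. Ramm, Distribution of particles which produces a desired radiation pattern, arXiv:math-ph/0507006.

\bibitem{R2} A. G. Ramm, Invisible obstacles, arXiv:math-ph/0608034.

\bibitem{RS} L. Rondi and M. Sini, Stable determination of a scattered wave from its far-field pattern: the high frequency asymptotics, \emph{Arch. Ration. Mech. Anal.} 218 (2015), 1--54.

\bibitem{Si} B. Simon, A canonical decomposition for quadratic forms with applications to monotone convergence theorems, \emph{J. Funct. Anal.} 28 (1978), 377--385.

\end{thebibliography}

\end{document}
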